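\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\F}{\mathrel{\mathscr F}}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\bd}{\mathbf d}
\newcommand{\br}{\mathbf r}
\newcommand{\bP}{\mathbf P}
\newcommand{\bG}{\mathbf G}
\newcommand{\bS}{\mathbf S}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\vd}{\partial}
\newcommand{\da}{\downarrow}
\newcommand{\pr}{\bullet}
\newcommand{\lr}[1]{{}_{#1}{\downharpoonleft}}
\newcommand{\rr}[1]{{\downharpoonright}_{#1}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=12mm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
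\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{prob}[equation]{Problem}

\title{Groupoids, projections and identities of $*$-regular semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $*$-regular semigroup is a semigroup with involution in which every element has a Moore--Penrose inverse. We prove an Ehresmann--Schein--Nambooripad theorem for these semigroups, and axiomatise their projection algebras. This solves the two problems posed by East, Fresacher, Azeef Muhammed and Stokes in their work on DRC-semigroups, and yields the fundamental and the free $*$-regular semigroups over a projection algebra. We also prove that, for every $n\geq2$, the identities of real or complex $n\times n$ matrices under multiplication and Moore--Penrose inversion have no finite basis. Auinger, Dolinka and Volkov had proved this for $n=2$. In fact, no finitely based variety lies between the varieties generated by the rational $2\times2$ matrices and the complex $n\times n$ matrices.
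\end{abstract}

\tableofcontents

\section{Introduction}\label{sect:intro}

A semigroup $S$ with an involution ${}^*$ is \emph{$*$-regular} \cite{Drazin} if for each $a\in S$ the equations
\begin{equation}\label{eq:Pen}
axa=a,\qquad xax=x,\qquad (ax)^*=ax,\qquad (xa)^*=xa
\end{equation}
have a solution. The solution is then unique, and is the \emph{Moore--Penrose inverse} $a^\dagger$. Inverse semigroups are $*$-regular, and so more generally are the regular $*$-semigroups, in which $a^\dagger=a^*$. The motivating examples, in which $a^\dagger$ and $a^*$ differ, are the matrix monoids $M_n(\mathbb R)$ and $M_n(\CC)$ \cite{Penrose} and the multiplicative semigroups of $*$-regular rings.

The model for a structure theory of such a class is the Ehresmann--Schein--Nambooripad (ESN) Theorem, which identifies inverse semigroups with ordered groupoids over semilattices \cite{Lawson}. East and Azeef Muhammed \cite{EA} obtained the analogue for regular $*$-semigroups, with Imaoka's projection algebras \cite{Imaoka} in place of semilattices. East, Fresacher, Azeef Muhammed and Stokes \cite{EFAS} went on to represent all DRC-semigroups by categories with two orders, over the projection algebras of Jones \cite{Jones}. A $*$-regular semigroup is a DRC-semigroup under $D(a)=aa^\dagger$ and $R(a)=a^\dagger a$. These operations do not determine the involution, however, and it was not known which projection algebras occur. Accordingly, \cite[Section 9]{EFAS} poses two problems: to find an ESN-type theorem for $*$-regular semigroups, and to axiomatise their projection algebras.

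Our first aim is to solve both. Theorem \ref{thm:iso} shows that the category of $*$-regular semigroups is isomorphic to the category of \emph{chained $*$-groupoids}. These are ordered groupoids in the classical sense, carrying an involution that need not respect the order, and certain distinguished morphisms. The coherence axioms are an adjointness condition, a commuting triangle and a commuting square. Theorem \ref{thm:P} shows that a symmetric projection algebra comes from a $*$-regular semigroup if and only if it satisfies one further axiom: whenever two projections project onto each other, projecting gives a bijection between their down-sets.

Our second aim concerns identities. Auinger, Dolinka and Volkov \cite{ADV} proved that $M_2(\CC)$ has no finite identity basis in either of the signatures $(\cdot,{}^\dagger)$ and $(\cdot,{}^*,{}^\dagger)$. Their argument rests on the commutativity of the subgroups of rank one, and it leaves $n\geq3$ open, since the singular matrices then contain non-abelian free groups. Theorem \ref{thm:NFB} is a non-finite basis theorem for $*$-regular semigroups whose chains of projections have bounded length. It settles the question for every $n$, and also for every semigroup of complex matrices that is closed under the relevant operations and contains $M_2(\QQ)$ (Corollary \ref{cor:Mn}). Theorem \ref{thm:DRC} shows that $M_n(\mathbb R)$ and $M_n(\CC)$ are also not finitely based as DRC-semigroups, and that neither are their projection algebras.

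Several ingredients come from earlier work. Evaluation maps, and the formula that recovers the product from a groupoid, are from \cite{EA,EFAS}. Our fundamental and free semigroups are patterned on those of \cite{Munn,Jones} and \cite{EGAR}, respectively. Nambooripad and Pastijn \cite{NP} studied regular involution semigroups by means of the biordered sets of \cite{Nam}, which involve all the idempotents. Foulis \cite{Foulis} related $*$-regularity of Baer $*$-semigroups to modularity of orthomodular lattices, and Theorem \ref{thm:P} may be seen as a lattice-free counterpart. Berger and Funk \cite{BF} have an ESN theorem for ordered groupoids with a `mediator'. There the left and right restrictions come from a single order, which is not the case for matrices. The sources of the methods used for identities are given in Section \ref{sect:id}.

The sections run as follows.
\begin{itemize}
\item Section \ref{sect:prelim} fixes notation for semigroups and groupoids.
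\item Section \ref{sect:P} introduces $*$-regular projection algebras and their adjoint pairs.
\item Section \ref{sect:G} defines chained $*$-groupoids, and attaches one to each $*$-regular semigroup.
\item Section \ref{sect:S} reverses this construction, and proves the category isomorphism.
\item Section \ref{sect:fund} builds the fundamental and free $*$-regular semigroups over a projection algebra, and deduces the axiomatisation.
\item Section \ref{sect:id} contains the non-finite basis theorems.
\end{itemize}

\section{Preliminaries on semigroups and groupoids}\label{sect:prelim}

Maps are written on the right of their arguments, except for $D$, $R$, $\bd$, $\br$, $\ve$ and functors between large categories. Let $S$ be $*$-regular. Uniqueness in \eqref{eq:Pen} gives $a^{\dagger\dagger}=a$ and $a^{*\dagger}=a^{\dagger*}$. It also shows that a \emph{$*$-morphism}, that is, a semigroup morphism preserving ${}^*$, preserves ${}^\dagger$. The set of \emph{projections}
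\[
\bP(S)=\{p\in S:p^2=p=p^*\}
\]
is ordered by $p\leq q\iff p=pq\iff p=qp$. The next lemma is standard, and will be used freely.

\begin{lemma}\label{lem:S}
Let $a,b\in S$ and $p,q\in\bP(S)$.
\begin{enumerate}
\item $D(a)$ is the only projection $\mathscr R$-related to $a$, and $R(a)$ is the only one $\mathscr L$-related to $a$. Moreover, $D(a^*)=D(a^\dagger)=R(a)$.
\item $D(ab)=D(aD(b))\leq D(a)$ and $R(ab)=R(R(a)b)\leq R(b)$.
\item $pq=pR(pq)=D(pq)R(pq)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p\mathrel{\mathscr L}q$, then $p=p^*=(pq)^*=qp=q$. This and its dual give (i). Part (ii) follows, as $\mathscr R$ is a left and $\mathscr L$ a right congruence. For (iii), use $pq=pqR(pq)=D(pq)pqR(pq)$, together with $D(pq)\leq p$ and $R(pq)\leq q$.
\end{proof}

We regard the objects of a groupoid $\G$ as identity morphisms. We write $\bd(a)$ and $\br(a)$ for domain and range, and $\G(p,q)$ for the set of morphisms $p\to q$. The composite $a\circ b$ exists when $\br(a)=\bd(b)$. In a poset, $p^\da=\{x:x\leq p\}$.

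An \emph{ordered groupoid} is a groupoid with a partial order on its objects, and a \emph{restriction} $\lr pa$ for each $p\leq\bd(a)$, such that, with $p\vt_a=\br(\lr pa)$:
\begin{enumerate}[label=\textsf{(O\arabic*)}]
\item\label{O1} $\bd(\lr pa)=p$ and $p\vt_a\leq\br(a)$;
\item\label{O2} $\lr{\bd(a)}a=a$, and $\lr pq=p$ for objects $p\leq q$;
\item\label{O3} $\lr p(\lr qa)=\lr pa$ for $p\leq q\leq\bd(a)$;
\item\label{O4} $\lr p(a\circ b)=\lr pa\circ\lr{p\vt_a}b$.
\end{enumerate}
This is the usual notion \cite{Lawson}, with $a\leq b$ meaning that $a$ is a restriction of $b$. The axioms give
\[
\vt_{a\circ b}=\vt_a\vt_b,\qquad (\lr pa)^{-1}=\lr{p\vt_a}a^{-1},\qquad \vt_{\lr pa}=\vt_a|_{p^\da},
\]
and they show that $\vt_a:\bd(a)^\da\to\br(a)^\da$ is an order isomorphism.

An \emph{involution} on $\G$ is a map $a\mapsto a^*$ that fixes the objects, sends $\G(p,q)$ to $\G(q,p)$, and satisfies $a^{**}=a$ and $(a\circ b)^*=b^*\circ a^*$. It is not required to preserve the order. Given an involution, we put
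\[
\vd_a=\vt_{a^*}\qquad\text{and}\qquad a\rr s=(\lr sa^*)^*\in\G(s\vd_a,s)\qquad\text{for $s\leq\br(a)$.}
\]

\section{Projection algebras}\label{sect:P}

In Section \ref{sub:P} we add one axiom to those of Jones, and check that it holds in every $*$-regular semigroup. Section \ref{sub:adj} introduces the pairs of maps by which groupoid elements will act.

\subsection{Definitions and basic properties}\label{sub:P}

\begin{defn}\label{defn:P}
A \emph{symmetric projection algebra} \cite{Jones,EFAS} is a set $P$ with maps $\theta_p:P\to P$, for $p\in P$, such that for all $p,q\in P$:
\begin{enumerate}[label=\textsf{(P\arabic*)}]
\item\label{P1} $p\theta_p=p$,
\item $p\theta_{q\theta_p}=q\theta_p$,
\item\label{P3} $\theta_q\theta_{q\theta_p}=\theta_q\theta_p$,
\item $\theta_p\theta_p=\theta_p$,
\item\label{P5} $\theta_{p\theta_q}\theta_p=\theta_q\theta_p$.
\end{enumerate}
We write $p\leq q$ if $p=p\theta_q$. We call $p$ and $q$ \emph{friends}, and write $p\F q$, if $q\theta_p=p$ and $p\theta_q=q$. We say that $P$ is \emph{$*$-regular} if in addition:
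\begin{enumerate}[label=\textsf{(P\arabic*)},start=6]
\item\label{P6} whenever $p\F q$, the map $\theta_q$ sends $p^\da$ bijectively onto $q^\da$.
\end{enumerate}
Morphisms, subalgebras and identities refer to the binary operation $(p,q)\mapsto p\theta_q$.
\end{defn}

\begin{lemma}\label{lem:P}
In a symmetric projection algebra, $\leq$ is a partial order, the image of $\theta_q$ is $q^\da$, and:
\begin{enumerate}
\item if $p\leq q$, then $q\theta_p=p$ and $\theta_p=\theta_p\theta_q=\theta_q\theta_p$;
\item $p\theta_q\theta_p=q\theta_p$ and $q\theta_p\F p\theta_q$;
\item if $x\leq p\F q$, then $x\F x\theta_q$;
\item if $x\leq p$, then $x\theta_q=x\theta_{p\theta_q}=x\theta_{q\theta_p}\theta_q$. In particular, $\theta_q$ preserves order.
\end{enumerate}
\end{lemma}

\begin{proof}
Everything up to (iii) is the case $\delta=\theta$ of results in \cite[Section 4.1]{EFAS}. For (iv), write $x\theta_q=x\theta_p\theta_q$, and apply \ref{P3} and \ref{P5} with $p$ and $q$ interchanged.
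\end{proof}

\begin{lemma}\label{lem:reg}
Let $P$ be a $*$-regular projection algebra.
\begin{enumerate}
\item If $p\F q$, then $\theta_q:p^\da\to q^\da$ is an order isomorphism.
\item If $x,y\leq p$ and $t\in P$, then $x\theta_t=y\theta_t\iff x\theta_{t\theta_p}=y\theta_{t\theta_p}$.
\item If $f\leq t$, then $e\F f\iff e\F e\theta_t\F f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x,y\leq p$ and $x\theta_q\leq y\theta_q$. As $y\F y\theta_q$, there is $z\leq y$ with $x\theta_q=z\theta_{y\theta_q}=z\theta_q$. Injectivity gives $x=z\leq y$.

(ii) By Lemma \ref{lem:P}(iv), $x\theta_t=x\theta_{t\theta_p}\theta_t$, and likewise for $y$. On $(t\theta_p)^\da$ the map $\theta_t$ agrees with $\theta_{p\theta_t}$, which is injective there because $t\theta_p\F p\theta_t$.

(iii) Put $g=e\theta_t$. Parts (i) and (iv) of Lemma \ref{lem:P} give
\[
g\theta_f=e\theta_f\qquad\text{and}\qquad f\theta_g\theta_e=f\theta_e,
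\]
and the backward implication follows. Now let $e\F f$. Then $e=f\theta_e\leq t\theta_e\leq e$, so $e=t\theta_e\F g$. Also $g\theta_f=f$ and $(f\theta_g)\theta_e=e=g\theta_e$. Since $\theta_e$ is injective on $g^\da$, we get $f\theta_g=g$.
\end{proof}

For a $*$-regular semigroup $S$, we give $\bP(S)$ the operations $p\theta_q=R(pq)=D(qp)$. In $M_n(\CC)$, this projects the subspace $p$ orthogonally into the subspace $q$.

\begin{prop}[cf.~{\cite[Section 9]{EFAS}}]\label{prop:PS}
If $S$ is a $*$-regular semigroup, then $\bP(S)$ is a $*$-regular projection algebra.
\end{prop}

\begin{proof}
Axioms \ref{P1}--\ref{P5} are known \cite[Sections 3.1 and 9.3]{EFAS}. Let $p\F q$, so that $a=pq$ has $D(a)=p$ and $R(a)=q$. By Lemma \ref{lem:S}(ii), the maps $x\mapsto R(xa)$ and $y\mapsto R(ya^\dagger)$ are mutually inverse bijections between $p^\da$ and $q^\da$. The first is $\theta_q$, since $xa=xq$.
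\end{proof}

\subsection{Adjoint pairs}\label{sub:adj}

\begin{defn}
Let $P$ be $*$-regular, and let $q,r\in P$. An \emph{adjoint pair} $q\to r$ is a pair $(\alpha,\beta)$ of order isomorphisms $\alpha:q^\da\to r^\da$ and $\beta:r^\da\to q^\da$ such that:
\begin{enumerate}[label=\textsf{(A\arabic*)}]
\item\label{A1} $x\alpha\theta_s=y\alpha\theta_s\iff x\theta_{s\beta}=y\theta_{s\beta}$, for all $x,y\leq q$ and $s\leq r$;
\item\label{A2} $x\beta\theta_p=y\beta\theta_p\iff x\theta_{p\alpha}=y\theta_{p\alpha}$, for all $x,y\leq r$ and $p\leq q$.
\end{enumerate}
\end{defn}

The example to keep in mind is the action on subspaces of a linear isomorphism and its adjoint. There $\alpha$ takes the orthogonal complement of $s\beta$ to that of $s$.

\begin{lemma}\label{lem:adj}
Let $(\alpha,\beta):q\to r$ be an adjoint pair, and let $e\leq q$ and $f\leq r$. Then:
\begin{enumerate}
\item $\theta_{f\beta}\alpha\theta_f=\alpha\theta_f$ on $q^\da$, and $\theta_{e\alpha}\beta\theta_e=\beta\theta_e$ on $r^\da$;
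\item $e\alpha\F f\iff e\F f\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), take $s=f$ and $y=x\theta_{f\beta}$ in \ref{A1}, and argue dually. For (ii), take $(x,y,s)=(e,q,f)$ in \ref{A1} and $(x,y,p)=(f,r,e)$ in \ref{A2}. This gives
\[
e\alpha\theta_f=f\iff e\theta_{f\beta}=f\beta\qquad\text{and}\qquad f\beta\theta_e=e\iff f\theta_{e\alpha}=e\alpha.\qedhere
\]
\end{proof}

\section{Chained $*$-groupoids}\label{sect:G}

We can now define the structures that represent $*$-regular semigroups, and show that each such semigroup has one.

\begin{defn}\label{defn:G}
A \emph{chained $*$-groupoid} is a triple $(P,\G,\ve)$ as follows. First, $P$ is a $*$-regular projection algebra, and $\G$ is an ordered groupoid with involution whose poset of objects is $(P,\leq)$. Second, $\ve$ selects a morphism $\ve[p,q]\in\G(p,q)$ for each pair $p\F q$, in such a way that
\begin{equation}\label{eq:E}
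\ve[p,p]=p,\qquad \ve[p,q]^*=\ve[q,p],\qquad \lr x\ve[p,q]=\ve[x,x\theta_q]\quad\text{for $x\leq p$.}
\end{equation}
Finally, we require:
\begin{enumerate}[label=\textsf{(G\arabic*)}]
\item\label{G1} $(\vt_a,\vd_a)$ is an adjoint pair, for each $a\in\G$;
\item\label{G2} if $e\F f\leq t$, then $\ve[e,f]=\ve[e,e\theta_t]\circ\ve[e\theta_t,f]$;
\item\label{G3} if $e\leq\bd(a)$, $f\leq\br(a)$ and $e\vt_a\F f$, then $\lr ea\circ\ve[e\vt_a,f]=\ve[e,f\vd_a]\circ a\rr f$.
\end{enumerate}
A \emph{morphism} of chained $*$-groupoids is a functor that preserves the operations $\theta$, the restrictions, the involution and $\ve$.
\end{defn}

The triangle in \ref{G2} exists by Lemma \ref{lem:reg}(iii), and the square in \ref{G3} by \ref{G1} and Lemma \ref{lem:adj}(ii). By \eqref{eq:E}, the maps $\vt_{\ve[p,q]}$ and $\vd_{\ve[p,q]}$ are restrictions of $\theta_q$ and $\theta_p$, respectively. Note that $\ve[q,p]$ is usually not the inverse of $\ve[p,q]$.

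\begin{defn}
For a $*$-regular semigroup $S$, let $\bG(S)=(\bP(S),\G,\ve)$, where $\G$ is the set $S$ with its given involution, and
\[
\bd(a)=D(a),\qquad \br(a)=R(a),\qquad a\circ b=ab,\qquad \lr pa=pa,\qquad \ve[p,q]=pq.
\]
\end{defn}

\begin{prop}\label{prop:GS}
$\bG(S)$ is a chained $*$-groupoid.
\end{prop}

\begin{proof}
By Lemma \ref{lem:S}, $\G$ is a groupoid with involution in which $a^{-1}=a^\dagger$, and \ref{O1}--\ref{O3} hold. Axiom \ref{O4} reads $pab=pa\cdot R(pa)b$. We have $p\vt_a=R(pa)$, $a\rr s=as$ and $s\vd_a=D(as)$. The last part of \eqref{eq:E} is $xq=xR(xq)$, and the rest is clear.

\ref{G1} Let $x\leq D(a)$ and $s\leq R(a)$, and put $t=D(as)=s\vd_a$. Then
\[
x\vt_a\theta_s=R(xas)=R(xt\cdot as)=x\theta_t\vt_{as}.
\]
As $\vt_{as}$ is injective, \ref{A1} holds. Condition \ref{A2} is \ref{A1} for $a^*$.

\ref{G2} The right-hand side is $eR(et)f=etf=ef$.

\ref{G3} The two sides are $eaR(ea)f$ and $eD(af)af$. Both equal $eaf$.
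\end{proof}

\section{From chained $*$-groupoids to $*$-regular semigroups}\label{sect:S}

Fix a chained $*$-groupoid $(P,\G,\ve)$. Section \ref{sub:prod} turns $\G$ into a semigroup, and Section \ref{sub:iso} shows that this undoes the construction above.

\subsection{The product}\label{sub:prod}

\begin{defn}
For $a,b\in\G$ with $p=\br(a)$ and $q=\bd(b)$, put
\[
a\pr b=a\rr{q\theta_p}\circ\ve[q\theta_p,p\theta_q]\circ\lr{p\theta_q}b.
\]
We write $\bS(P,\G,\ve)=(\G,\pr,{}^*)$.
\end{defn}

It is immediate from \eqref{eq:E} that $(a\pr b)^*=b^*\pr a^*$. If $p\leq q$, then $a\pr b=a\circ\lr pb$. In particular, $\pr$ extends $\circ$. Associativity takes three lemmas.

\begin{lemma}\label{lem:1}
If $p\leq\bd(a)$ and $f=p\vt_a$, then $\vd_{\lr pa}=\vd_a\theta_p$ on $f^\da$. Consequently, $\theta_f\vd_{\lr pa}=\vd_a\theta_p$ on $\br(a)^\da$.
\end{lemma}

\begin{proof}
Axiom \ref{G3} with $e=p$ gives $\lr pa=\ve[p,f\vd_a]\circ a\rr f$. Hence $\vd_{\lr pa}=\vd_{a\rr f}\vd_{\ve[p,f\vd_a]}$, and the two factors are restrictions of $\vd_a$ and $\theta_p$. The second claim now follows from Lemma \ref{lem:adj}(i).
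\end{proof}

\begin{lemma}\label{lem:2}
Let $b\in\G$ and $s\in P$, and put $t=\br(b)$, $e=s\theta_t\vd_b$ and $f=t\theta_s$. Then
\[
e\vt_b\F f\qquad\text{and}\qquad b\pr s=\lr eb\circ\ve[e\vt_b,f].
\]
\end{lemma}

\begin{proof}
Let $g=s\theta_t=f\theta_t$, so that $b\pr s=b\rr g\circ\ve[g,f]$. Since $e=g\vd_b$, Lemma \ref{lem:adj}(ii) gives $e\vt_b\F g$. Then \ref{G3} gives $b\rr g=\lr eb\circ\ve[e\vt_b,g]$. Now $f\F f\theta_t\F e\vt_b\leq t$, so $f\F e\vt_b$ by Lemma \ref{lem:reg}(iii). Applying ${}^*$ to \ref{G2}, we obtain $\ve[e\vt_b,g]\circ\ve[g,f]=\ve[e\vt_b,f]$.
\end{proof}

\begin{lemma}\label{lem:3}
If $a\in\G$ and $p,s\in P$, then $(p\pr a)\pr s=p\pr(a\pr s)$.
\end{lemma}

\begin{proof}
Let $a\in\G(q,r)$, and put
\[
e=s\theta_r\vd_a\theta_p,\qquad f=p\theta_q\vt_a\theta_s,\qquad e'=e\theta_q,\qquad f'=f\theta_r.
\]
With $p_0=q\theta_p$ and $p_1=p\theta_q$, the element $b=p\pr a$ equals $\ve[p_0,p_1]\circ\lr{p_1}a$. Its range is $t=p_1\vt_a\leq r$, so $t\theta_s=f$. By Lemma \ref{lem:1},
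\[
s\theta_t\vd_b=s\theta_r\theta_t\vd_{\lr{p_1}a}\theta_{p_0}=s\theta_r\vd_a\theta_{p_1}\theta_{p_0}=e.
\]
The last step holds because $\theta_{p_1}\theta_{p_0}=\theta_{p_1}\theta_p=\theta_p$ on $q^\da$, by Lemma \ref{lem:P}(iv). The same lemma gives $e\theta_{p_1}=e'$, as $e\leq p$. Thus $\lr eb=\ve[e,e']\circ\lr{e'}a$, and Lemma \ref{lem:2} yields
\[
(p\pr a)\pr s=\ve[e,e']\circ\lr{e'}a\circ\ve[e'\vt_a,f].
\]
Since $f\F e'\vt_a\leq r$, we may split the last factor by the image of \ref{G2} under ${}^*$:
\begin{equation}\label{eq:left}
(p\pr a)\pr s=\ve[e,e']\circ\big(\lr{e'}a\circ\ve[e'\vt_a,f']\big)\circ\ve[f',f].
\end{equation}
Replacing $(p,a,s)$ by $(s,a^*,p)$ interchanges $e$ with $f$, and $e'$ with $f'$. Make this replacement in \eqref{eq:left} and apply ${}^*$, to obtain
\[
p\pr(a\pr s)=\ve[e,e']\circ\big(\ve[e',f'\vd_a]\circ a\rr{f'}\big)\circ\ve[f',f].
\]
The two bracketed morphisms are equal by \ref{G3}.
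\end{proof}

\begin{thm}\label{thm:S}
$\bS(P,\G,\ve)$ is a $*$-regular semigroup in which $a^\dagger=a^{-1}$. Its projections are the elements of $P$.
\end{thm}

\begin{proof}
Let $a,b,c\in\G$ and $s=\bd(c)$. By the definition of $\pr$ and \ref{O4}, we have
\[
x\pr c=(x\pr s)\circ\lr{\br(x\pr s)}c\qquad\text{and}\qquad a\pr(x\circ y)=(a\pr x)\circ\lr{\br(a\pr x)}y,
\]
the latter whenever $x\circ y$ exists. Together with \ref{O3}, these give
\[
(a\pr b)\pr c=v\circ\lr{\br(v)}c\qquad\text{and}\qquad a\pr(b\pr c)=w\circ\lr{\br(w)}c,
\]
where $v=(a\pr b)\pr s$ and $w=a\pr(b\pr s)$. So it is enough to prove associativity when the third factor lies in $P$. Applying ${}^*$ and repeating the reduction, we may assume that the first factor lies in $P$ too. This case is Lemma \ref{lem:3}.

As $\pr$ extends $\circ$, and ${}^*$ fixes objects, $a^{-1}$ solves \eqref{eq:Pen}. Objects are clearly projections. Conversely, a projection $x$ is its own Moore--Penrose inverse, so $x=x\pr x^{-1}=\bd(x)$.
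\end{proof}

\subsection{The category isomorphism}\label{sub:iso}

\begin{thm}\label{thm:iso}
The category of $*$-regular semigroups and $*$-morphisms is isomorphic to the category of chained $*$-groupoids. Mutually inverse isomorphisms are given by $\bG$ and $\bS$, each acting identically on morphisms.
\end{thm}

\begin{proof}
All the data of $\bG(S)$ are defined from the product, ${}^*$ and ${}^\dagger$, so a $*$-morphism preserves them. Likewise, a morphism of chained $*$-groupoids preserves $\pr$ and ${}^*$. Thus $\bG$ and $\bS$ are functors.

In $\bS(\bG(S))$, with $p=R(a)$ and $q=D(b)$, Lemma \ref{lem:S}(iii) gives
\[
a\pr b=aD(pq)R(pq)b=apqb=ab.
\]
So $\bS(\bG(S))=S$.

In $\bS(P,\G,\ve)$, Theorem \ref{thm:S} shows that the projections are the objects, and that $D=\bd$ and $R=\br$. We have $a\pr b=a\circ b$ when $\br(a)=\bd(b)$, and $p\pr a=\lr pa$ when $p\leq\bd(a)$. Finally, $p\pr q=\ve[q\theta_p,p\theta_q]$ has range $p\theta_q$, and equals $\ve[p,q]$ when $p\F q$. So $\bG(\bS(P,\G,\ve))=(P,\G,\ve)$.
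\end{proof}

\section{Fundamental and free $*$-regular semigroups}\label{sect:fund}

Fix a $*$-regular projection algebra $P$. We construct two chained $*$-groupoids over $P$. The first, in Section \ref{sub:Munn}, receives a morphism from every other one, and gives the axiomatisation in Section \ref{sub:ax}. The second, in Section \ref{sub:free}, maps to every other one.

\subsection{The groupoid of adjoint pairs}\label{sub:Munn}

Let $\M(q,r)$ be the set of adjoint pairs $q\to r$. We identify $q$ with the pair of identity maps on $q^\da$, and define
\begin{align*}
(\alpha,\beta)\circ(\alpha',\beta')&=(\alpha\alpha',\beta'\beta),&
(\alpha,\beta)^*&=(\beta,\alpha),\\
\lr p(\alpha,\beta)&=\big(\alpha|_{p^\da},\,(\beta\theta_p)|_{(p\alpha)^\da}\big),&
\ve[p,q]&=\big(\theta_q|_{p^\da},\,\theta_p|_{q^\da}\big).
\end{align*}
From now on we omit the domains of such maps.

\begin{prop}\label{prop:Munn}
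$(P,\M,\ve)$ is a chained $*$-groupoid.
\end{prop}

\begin{proof}
Conditions \ref{A1} and \ref{A2} pass to composites and to $(\alpha^{-1},\beta^{-1})$, and are interchanged by ${}^*$. So $\M$ is a groupoid with involution.

Let $a=(\alpha,\beta)$ and $p\leq\bd(a)$. From $p\alpha\F p\alpha$ and Lemma \ref{lem:adj}(ii) we get $p\F p\alpha\beta$. By Lemma \ref{lem:reg}(i), $\beta\theta_p$ is therefore an order isomorphism $(p\alpha)^\da\to p^\da$. Condition \ref{A1} for $\lr pa$ follows from that for $a$, by Lemma \ref{lem:reg}(ii) with $t=s\beta$. Condition \ref{A2} for $\lr pa$ follows from that for $a$, since $\theta_p\theta_v=\theta_v$ for $v\leq p$. The same equality gives \ref{O3}, while \ref{O1} and \ref{O2} are clear. In \ref{O4} the first components agree, and the second components are $\beta'\beta\theta_p$ and $\beta'\theta_{p\alpha}\beta\theta_p$, which agree by Lemma \ref{lem:adj}(i).

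Let $p\F q$. For $x,y\leq p$ and $s\leq q$, Lemma \ref{lem:reg}(ii) gives
\[
x\theta_q\theta_s=y\theta_q\theta_s\iff x\theta_s=y\theta_s\iff x\theta_{s\theta_p}=y\theta_{s\theta_p}.
\]
By symmetry and Lemma \ref{lem:reg}(i), $\ve[p,q]$ is an adjoint pair. Parts (i) and (iv) of Lemma \ref{lem:P} give \eqref{eq:E}.

Since $\vt_a=\alpha$ and $\vd_a=\beta$, axiom \ref{G1} holds. For \ref{G2}, put $g=e\theta_t$. The right-hand side is $(\theta_g\theta_f,\theta_g\theta_e)$. By Lemma \ref{lem:P}, $\theta_g\theta_f=\theta_t\theta_f=\theta_f$ on $e^\da$, and $\theta_g\theta_e=\theta_e$ on $f^\da\subseteq t^\da$. The two sides of \ref{G3} are
\[
(\alpha\theta_f,\ \theta_{e\alpha}\beta\theta_e)\qquad\text{and}\qquad(\theta_{f\beta}\alpha\theta_f,\ \beta\theta_e),
\]
and these are equal by Lemma \ref{lem:adj}(i).
\end{proof}

Put $T_P=\bS(P,\M,\ve)$. Call a $*$-regular semigroup \emph{fundamental} if equality is the only congruence that respects ${}^*$ and separates the projections.

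\begin{thm}\label{thm:fund}
Let $S$ be a $*$-regular semigroup with $\bP(S)=P$. Then $a\mapsto(\vt_a,\vd_a)$ is a $*$-morphism $S\to T_P$ fixing $P$. Its kernel is the largest congruence on $S$ that respects ${}^*$ and separates the projections. Up to isomorphism, the fundamental $*$-regular semigroups with projection algebra $P$ are the subsemigroups of $T_P$ that contain $P$ and are closed under ${}^*$ and ${}^\dagger$.
\end{thm}

\begin{proof}
By \ref{G1}, the map is a functor into $\M$, and it clearly preserves ${}^*$. It preserves $\ve$ by \eqref{eq:E}, and restrictions by Lemma \ref{lem:1}. So it is a $*$-morphism, by Theorem \ref{thm:iso}, and its kernel separates the projections.

Suppose $a$ and $b$ are related by some congruence of the stated kind. This congruence also respects ${}^\dagger$. Hence $D(a)=D(b)$ and $R(a)=R(b)$, and also $R(pa)=R(pb)$ and $D(ap)=D(bp)$ for all $p\in P$. Thus $\vt_a=\vt_b$ and $\vd_a=\vd_b$.

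It follows that $S$ is fundamental exactly when the map is injective. For the subsemigroups of $T_P$ in the statement, the map is the inclusion.
\end{proof}

\subsection{The axiomatisation}\label{sub:ax}

\begin{thm}\label{thm:P}
An algebra is the projection algebra of a $*$-regular semigroup if and only if it satisfies \ref{P1}--\ref{P6}.
\end{thm}

\begin{proof}
Necessity is Proposition \ref{prop:PS}. For sufficiency, $\bP(T_P)=P$ by Proposition \ref{prop:Munn} and Theorem \ref{thm:iso}.
\end{proof}

\begin{rem}
Unlike Imaoka's class, this one cannot be defined by identities, or even by quasi-identities. Given sets $X,Y$ and maps $\phi:X\to Y$ and $\psi:Y\to X$, let $Q=\{p,q\}\sqcup X\sqcup Y$. For $t\in X\sqcup Y$, let $\theta_t$ be constant with value $t$. Let $\theta_p$ send $p$ and $q$ to $p$, fix $X$, and act as $\psi$ on $Y$. Define $\theta_q$ symmetrically, using $\phi$. Separating the cases in which a subscript does or does not lie in $X\sqcup Y$, one checks \ref{P1}--\ref{P5}. Axiom \ref{P6} holds exactly when $\phi$ and $\psi$ are bijective.

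Now take $X$ and $Y$ to be copies of $\ZZ$, with both maps adding $1$. Deleting the negative integers leaves a subalgebra violating \ref{P6}. Identifying the non-negative integers within each copy gives a quotient violating \ref{P6}.
\end{rem}

\begin{rem}
One extra operation does make the class a finitely based variety. Write $p'=q\theta_p$ and $q'=p\theta_q$. Then \ref{P6} is equivalent to the existence of maps $\iota_{p,q}:P\to P$ satisfying
\[
\iota_{p,q}\theta_{p'}=\iota_{p,q},\qquad \iota_{p,q}\theta_{q'}=\theta_{q'},\qquad \theta_{p'}\theta_{q'}\iota_{p,q}=\theta_{p'}.
\]
Indeed, these laws say that $\theta_{q'}:p'^\da\to q'^\da$ is invertible, and that $\iota_{p,q}$ is $\theta_{q'}$ followed by the inverse.
\end{rem}

\subsection{Free $*$-regular semigroups over projection algebras}\label{sub:free}

Let $\mathcal F$ be the groupoid with object set $P$, a generator $[p,q]:p\to q$ for each pair $p\F q$, and the defining relations $[p,p]=p$ and
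\begin{enumerate}[label=\textsf{(R\arabic*)}]
\item\label{R1} $[e,f]=[e,e\theta_t]\circ[e\theta_t,f]$,
\item\label{R2} $[f,e]=[f,e\theta_t]\circ[e\theta_t,e]$,
\end{enumerate}
for all $e\F f\leq t$. Thus $\mathcal F$ is the fundamental groupoid of an explicit $2$-complex with vertex set $P$.

\begin{thm}\label{thm:free}
The groupoid $\mathcal F$ underlies a chained $*$-groupoid with $\ve[p,q]=[p,q]$. The semigroup $F_P^\dagger=\bS(P,\mathcal F,\ve)$ is free over $P$: for each $*$-regular semigroup $S$, every morphism $\phi:P\to\bP(S)$ extends uniquely to a $*$-morphism $F_P^\dagger\to S$.
\end{thm}

\begin{proof}
The rule $[p,q]^*=[q,p]$ interchanges \ref{R1} and \ref{R2}, so it defines an involution. For $x\leq p$, set
\[
\lr x[p,q]=[x,x\theta_q]\qquad\text{and}\qquad\lr{x\theta_q}[p,q]^{-1}=[x,x\theta_q]^{-1}.
\]
By \ref{P6}, the second rule defines each restriction of $[p,q]^{-1}$ exactly once. Extend to words by \ref{O4}. This respects cancellation and the relations $[p,p]=p$.

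To see that it respects the other relations, let $e\F f\leq t$ and $g=e\theta_t$. We use Lemma \ref{lem:P} throughout. The restriction of \ref{R1} to $x\leq e$ is the instance of \ref{R1} for $x\F x\theta_f\leq t$. The restriction of \ref{R2} to $x\leq f$ is
\[
[x,v]=[x,w]\circ[w,v],\qquad\text{where $w=x\theta_g$ and $v=x\theta_e=w\theta_e$.}
\]
Put $h=v\theta_t=v\theta_g$. Apply \ref{R2} to $v\F x\leq t$, then \ref{R1} to $x\F h\leq g$, and then \ref{R2} to $v\F w\leq g$. This gives
\[
[x,v]=[x,h]\circ[h,v]=[x,w]\circ[w,h]\circ[h,v]=[x,w]\circ[w,v].
\]
So restrictions are well defined. Axioms \ref{O1}--\ref{O3} hold for the generators and their inverses, and hence in general by \ref{O4}. Both \eqref{eq:E} and \ref{G2} hold by construction.

The morphisms satisfying \ref{G1} form a subgroupoid, which contains the generators by Proposition \ref{prop:Munn}. The morphisms satisfying \ref{G3} also form a subgroupoid, since the squares can be pasted and inverted. Consider the square for a generator $[p,q]$, with $e\leq p$, $f\leq q$ and $e\theta_q\F f$. Then $e\F f$ by Lemmas \ref{lem:P}(iii) and \ref{lem:reg}(iii). The two sides are $[e,e\theta_q]\circ[e\theta_q,f]$ and $[e,f\theta_p]\circ[f\theta_p,f]$, and both equal $[e,f]$, by \ref{R1} and \ref{R2}. So we have a chained $*$-groupoid.

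Given $\phi$, the rule $[p,q]\mapsto(p\phi)(q\phi)$ defines a functor into $\bG(S)$, where the relations hold by Proposition \ref{prop:GS}. It preserves $\ve$. It preserves the involution and the restrictions on generators, and hence everywhere. By Theorem \ref{thm:iso} it is a $*$-morphism. It is unique because $P$ generates $F_P^\dagger$ under multiplication and ${}^\dagger$.
\end{proof}

In particular, the maximal subgroup of $F_P^\dagger$ at $p$ is the fundamental group of the above complex, based at $p$.

\section{Identities of $*$-regular semigroups}\label{sect:id}

Throughout this section, $\Sigma$ is either of the signatures $(\cdot,{}^\dagger)$ and $(\cdot,{}^*,{}^\dagger)$. A group is given the operations $g^*=g^\dagger=g^{-1}$. A $*$-regular semigroup has \emph{height at most $N$} if it contains no chain of $N+2$ distinct projections. So $M_n(\CC)$ has height at most $n$.

Let $\Gamma$ be an undirected graph with vertex set $I$ and a loop at each vertex. Its \emph{adjacency semigroup} is $A(\Gamma)=(I\times I)\cup\{0\}$. Here $0$ is a zero, and $(i,j)(l,r)$ is $(i,r)$ if $j$ and $l$ are adjacent, and $0$ otherwise. Also $(i,j)^*=(i,j)^\dagger=(j,i)$. When $\Gamma$ is the path $1$--$2$--$3$, this is the semigroup $K_3$ of \cite{ADV}. We write $K_3^1$ for $K_3$ with an identity adjoined.

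Commutators are left-normed, with $[a,b]=a^\dagger b^\dagger ab$. An \emph{Engel law} is a group identity $[y,u,\ldots,u]=1$.

\begin{thm}\label{thm:NFB}
Let $\V$ be a variety of $\Sigma$-algebras such that:
\begin{enumerate}
\item $\V$ contains $K_3^1$, and contains a group satisfying no Engel law;
\item for some $N$, $\V$ lies in the variety generated by the $*$-regular semigroups of height at most $N$.
\end{enumerate}
Then $\V$ cannot be defined by identities in finitely many variables. In particular, $\V$ is not finitely based.
\end{thm}

We use the critical semigroup method of \cite{Volkov,ADV}, in which a Rees matrix semigroup over a group is twisted around a long cycle. The new step is to twist over a \emph{monoid}, and to iterate. Nested terms were used to descend through finite inverse semigroups in \cite{Kad,GV}, and the use of a long commutator to express a disjunction is familiar from group varieties. Section \ref{sub:twist} gives the construction, Section \ref{sub:height} proves the theorem, and Section \ref{sub:Mn} applies it to matrices.

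\subsection{Twisting around a cycle}\label{sub:twist}

For $k\geq4$, let $C_k$ be the graph on $\ZZ_k$ in which $i$ and $j$ are adjacent when $i-j\in\{0,\pm1\}$.

\begin{lemma}[cf.~\cite{ADV,JV}]\label{lem:K3}
$A(C_k)^1$ belongs to the variety generated by $K_3^1$.
\end{lemma}

\begin{proof}
For each of the $d$ ordered pairs $(i,j)$ of non-adjacent vertices, send $i$ to $1$, $j$ to $3$, and all other vertices to $2$. Together these maps embed $\ZZ_k$ in $\{1,2,3\}^d$, and two vertices are adjacent exactly when their images are adjacent in every coordinate. Take the subalgebra $(K_3)^d\cup\{(1,\ldots,1)\}$ of $(K_3^1)^d$, and collapse the ideal of tuples having a zero entry. The quotient contains a copy of $A(C_k)^1$.
\end{proof}

\begin{defn}\label{defn:twist}
Let $M$ be a $*$-regular monoid, and let $u\in M$ be \emph{unitary}, meaning that $uu^*=u^*u=1$. Let $U$ be the cyclic group generated by $u$. For adjacent $i,j\in\ZZ_k$ put $c_{ij}=1$, except that $c_{k-1,0}=u$ and $c_{0,k-1}=u^{-1}$. Let
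\[
M[u,k]=U\sqcup(\ZZ_k\times M\times\ZZ_k)\sqcup\{0\}.
\]
Here $0$ is a zero, $U$ keeps its own operations, and for $g\in U$ we set
\begin{gather*}
(i,a,j)(l,b,r)=\begin{cases}(i,ac_{jl}b,r)&\text{if $j$ and $l$ are adjacent,}\\0&\text{otherwise,}\end{cases}\\
g(i,a,j)=(i,ga,j),\qquad (i,a,j)g=(i,ag,j),\qquad (i,a,j)^*=(j,a^*,i).
\end{gather*}
\end{defn}

The only case of associativity needing comment is that of an element of $U$ between two triples, and it holds because $U$ is abelian. Since $c_{lj}=c_{jl}^*$ and $c_{jj}=1$, we obtain a $*$-regular monoid with $(i,a,j)^\dagger=(j,a^\dagger,i)$. Its ordered groupoid and involution do not depend on the $c_{ij}$, so the twist is recorded entirely by $\theta$ and $\ve$.

The map $\kappa:a\mapsto(0,a,0)$ is an injective $*$-morphism $M\to M[u,k]$. Write $\hat u$ for the copy of $u$ in the group $U\subseteq M[u,k]$, which is again unitary. With the projections $\pi_i=(i,1,i)$, we have
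\begin{equation}\label{eq:hol}
\pi_0=1\kappa,\qquad \pi_0\pi_1\cdots\pi_{k-1}\pi_0=u\kappa,\qquad \pi_0\hat u\pi_0=u\kappa.
\end{equation}

\begin{prop}\label{prop:twist}
Let $\V$ be a variety of $\Sigma$-algebras defined by identities in at most $m$ variables. If $\V$ contains $K_3^1$ and $M$, then it contains $M[u,k]$ for all $k>\max(2m,3)$.
\end{prop}

\begin{proof}
Any $m$ elements lie in a subalgebra $T_J=U\cup(J\times M\times J)\cup\{0\}$, where $J$ omits one vertex of $C_k$. It suffices to show that $T_J\in\V$.

As $J$ induces a path, there are $t_j\in U$ with $c_{ij}=t_it_j^{-1}$ for all adjacent $i,j\in J$. By Lemma \ref{lem:K3}, $\V$ contains $M\times A(J)^1$, and hence its subalgebra $(U\times\{1\})\cup(M\times A(J))$. Map this subalgebra onto $T_J$ by
\[
(g,1)\mapsto g,\qquad (a,(i,j))\mapsto(i,t_iat_j^{-1},j),\qquad (a,0)\mapsto0.
\]
This preserves products, because $t_j^{-1}c_{jl}t_l=1$ and $U$ is abelian. It preserves ${}^*$ and ${}^\dagger$, because the $t_j$ are unitary.
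\end{proof}

\subsection{Semigroups of bounded height}\label{sub:height}

\begin{lemma}\label{lem:unit}
Let $S$ be $*$-regular of height at most $N$, let $e\in\bP(S)$, and let $a_1,\ldots,a_r\in eSe$. If $D(a_1\cdots a_r)=e$, then each $a_i$ lies in the group $\G(e,e)$ of $\bG(S)$. In particular, any $a_i$ that is a projection equals $e$.
\end{lemma}

\begin{proof}
From $e=D(a_1\cdots a_r)\leq D(a_1)\leq e$ we get $D(a_1)=e$. So $\vt_{a_1}$ is an order isomorphism from $e^\da$ onto $R(a_1)^\da$, where $R(a_1)\leq e$. Comparing longest chains gives $R(a_1)=e$. If $r>1$, then $a_2\cdots a_r=a_1^\dagger(a_1\cdots a_r)$ has domain $D(a_1^\dagger e)=e$, and we continue by induction.
\end{proof}

Fix $N$ and $k$, and put $L=N+1$. Take variables $x$, $y$ and $x_{i,j}$, for $1\leq i\leq L$ and $j\in\ZZ_k$. Reading $D(z)$ as $zz^\dagger$, define terms recursively by $e_0=D(x)$ and
\[
h_i=D(e_{i-1}x_{i,0})D(e_{i-1}x_{i,1})\cdots D(e_{i-1}x_{i,k-1})D(e_{i-1}x_{i,0}),\qquad e_i=D(h_i).
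\]
Then define
\[
f_0=e_L,\qquad f_{j+1}=D(f_jh_1f_jh_2\cdots f_jh_Lf_jyf_j),\qquad f=f_N.
\]

\begin{prop}\label{prop:law}
Every $*$-regular semigroup of height at most $N$ satisfies
\begin{equation}\label{eq:law}
[fyf,\ fh_1f,\ \ldots,\ fh_Lf]=f.
\end{equation}
\end{prop}

\begin{proof}
Assign values to the variables. Each $h_i$ is a product of projections below $e_{i-1}$, so $e_0\geq e_1\geq\cdots\geq e_L$. This list has $N+2$ terms, so $e_i=e_{i-1}$ for some $i$. For that $i$, Lemma \ref{lem:unit} gives $h_i=e_{i-1}$.

Similarly $e_L=f_0\geq f_1\geq\cdots$, and $f_{j+1}=f_j$ for some $j\leq N$. The sequence is constant from that point, so $f_{N+1}=f$. By Lemma \ref{lem:unit}, all the entries of the commutator lie in the group $\G(f,f)$. One of them, $fh_if=fe_{i-1}f=f$, is the identity of this group.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NFB}]
Suppose $\V$ is defined by identities in at most $m$ variables, and fix $k>\max(2m,3)$. By (ii) and Proposition \ref{prop:law}, $\V$ satisfies \eqref{eq:law}. By (i), there are a group $G\in\V$ and elements $z,u\in G$ with $[z,u,\ldots,u]\neq1$, where $u$ occurs $L$ times.

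Put $W_L=G$ and $u_L=u$. For $i=L,\ldots,1$ in turn, put
\[
W_{i-1}=W_i[u_i,k]\qquad\text{and}\qquad u_{i-1}=\hat u_i.
\]
By Proposition \ref{prop:twist} and induction, $W_0\in\V$. Using the embeddings $\kappa$, we regard these monoids as a chain of subsemigroups $W_0\supseteq W_1\supseteq\cdots\supseteq W_L=G$. Their identity elements form a chain of projections $1_0\geq1_1\geq\cdots\geq1_L$. By \eqref{eq:hol}, for each $1\leq i\leq L$ there are projections $\pi_{i,j}\leq1_{i-1}$ such that
\[
\pi_{i,0}\pi_{i,1}\cdots\pi_{i,k-1}\pi_{i,0}=u_i,\qquad\text{and moreover}\qquad 1_iu_{i-1}1_i=u_i.
\]
The second equality gives $1_Lu_i1_L=u$ for all $i$.

Substitute $x=1_0$, $x_{i,j}=\pi_{i,j}$ and $y=z$. By induction, $h_i=u_i$ and $e_i=1_i$. Then $f_0=1_L$ and $f_1=D(u^Lz)=1_L$, so $f=1_L$. The left-hand side of \eqref{eq:law} is thus $[z,u,\ldots,u]$, which differs from $1_L=f$. This contradicts $W_0\in\V$.
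\end{proof}

For example, the symmetric group of degree $3$ satisfies no Engel law. So every finite $*$-regular semigroup whose variety contains this group and $K_3^1$ is not finitely based.

\subsection{Matrix monoids}\label{sub:Mn}

Let $K$ be a subfield of $\CC$ closed under conjugation. Then $M_n(K)$ is $*$-regular under conjugate transposition. For $n\geq2$ it contains $M_2(\QQ)$ as a corner.

\begin{cor}\label{cor:Mn}
Let $n\geq2$. No variety of $\Sigma$-algebras between those generated by $M_2(\QQ)$ and $M_n(\CC)$ is finitely based. In particular, neither $(M_n(K),\cdot,{}^\dagger)$ nor $(M_n(K),\cdot,{}^*,{}^\dagger)$ has a finite identity basis.
\end{cor}

\begin{proof}
Condition (ii) of Theorem \ref{thm:NFB} holds with $N=n$, so it remains to check (i) for $M_2(\QQ)$. Take the row vectors $v_1=(1,0)$, $v_2=(1,1)$ and $v_3=(0,1)$. The identity matrix and the matrices $\lambda v_i^*v_j$, for $\lambda\in\QQ$, form a subalgebra. As in \cite{ADV}, sending each non-zero $\lambda v_i^*v_j$ to $(i,j)$, and fixing $0$ and $1$, maps it onto $K_3^1$. Next, consider the orthogonal matrices
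\[
z=\frac15\begin{pmatrix}3&4\\-4&3\end{pmatrix}\qquad\text{and}\qquad u=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The trace of $z$ is not an algebraic integer, so $z$ has infinite order. Since $[z^j,u]=z^{-2j}$, the group generated by $z$ and $u$ satisfies no Engel law.
\end{proof}

The identity \eqref{eq:law} uses inverses, so it is not available in the signatures of \cite{EFAS}. A single twist deals with those.

\begin{thm}\label{thm:DRC}
Let $n\geq2$. Neither the DRC-semigroup $(M_n(K),\cdot,D,R)$ nor the projection algebra $\bP(M_n(K))$ has an identity basis in finitely many variables.
\end{thm}

\begin{proof}
For projections $p_0,\ldots,p_{k-1},s$, put $h=p_0p_1\cdots p_{k-1}p_0$ and $a=hsD(h)$, and consider the law
\begin{equation}\label{eq:law2}
D(a^{n-1})=D(a^n).
\end{equation}
For any projections $q_i$ we have $D(q_1\cdots q_r)=q_r\theta_{q_{r-1}}\cdots\theta_{q_1}$, so this is an identity of projection algebras. It becomes a DRC identity when each variable $p$ is replaced by $D(p)$.

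The law holds in $M_n(K)$. Indeed, if $h$ is invertible then every $p_i$ is $1$, and $a=s$ is idempotent. Otherwise $e=D(h)$ has rank at most $n-1$, and $a=eae$. So $a^{n-1}$ and $a^n$ have equal rank, and the projections $D(a^n)\leq D(a^{n-1})$ coincide.

Suppose one of the two algebras has a basis in $m$ variables. Read the basis in the signature $(\cdot,{}^*,{}^\dagger)$, replacing each variable $p$ by $D(p)$ in the case of the projection algebra. It then defines a variety containing $M_n(K)$, and hence $K_3^1$. Let $u$ be the permutation matrix of an $n$-cycle, and let $k>\max(2m,3)$. By Proposition \ref{prop:twist}, the corresponding algebra of $M_n(K)[u,k]$ satisfies the basis, and therefore satisfies \eqref{eq:law2}.

Now take $p_i=\pi_i$ and $s=s_0\kappa$, where $s_0=\operatorname{diag}(1,\ldots,1,0)$. By \eqref{eq:hol}, $a=(us_0)\kappa$. The matrix $us_0$ is nilpotent of index exactly $n$, so \eqref{eq:law2} fails. This is a contradiction.
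\end{proof}

The proof of Theorem \ref{thm:NFB} uses the group both to carry the twist and to detect it. We do not know whether it is needed.

\begin{prob}
Does Theorem \ref{thm:NFB} remain true if condition (i) asks only that $K_3^1\in\V$?
\end{prob}

\end{document}
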